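\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{define}{Definition}

\renewcommand{\paragraph}[1]{\medskip \noindent {\bf{#1}}}

\begin{document}
\title{Incentive Compatible Budget Elicitation in Polymatroid Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study Pareto-optimal auctions for bidders whose valuations and budgets are both private. For a single homogeneous good, Bhattacharya, Conitzer, Munagala and Xia~\cite{bcmx} obtained such an auction from their Budget Monotonicity Theorem, which says that under-reporting the budget never helps in the divisible clinching auction. For polymatroid constraints, which include sponsored search and matching markets, truthful Pareto-optimal auctions have been known only with public budgets.

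We give an auction with private budgets for {\em every} polymatroid. As in~\cite{bcmx}, it is truthful and individually rational in expectation, and it is Pareto-optimal with non-negative payments ex-post. The goods may be divisible or indivisible. The auction rests on a new Budget Monotonicity Theorem. If the clinching auction is run on independent exponential budgets whose means are the reported budgets, then the expected payment, allocation and utility of each bidder are non-decreasing in her reported budget.

We also show that the natural strengthenings are false. Without the random budgets, monotonicity fails for three bidders and one size constraint. In that setting no truthful auction has a Pareto-optimal expected outcome, which we deduce from a uniqueness theorem for the clinching auction on arbitrary polymatroids. Finally, individual rationality cannot be made ex-post, even for one good and two bidders.
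\end{abstract}

\section{Introduction}
In this paper, we ask when an auctioneer can elicit budgets truthfully and still reach a Pareto-optimal outcome. Each bidder has a private valuation per unit and a private hard budget. The vectors of quantities that can be allocated form a publicly known polymatroid. The simplest example is a fixed supply of one good. Other examples are bidders with size constraints, items that may be sold only to certain bidders, and sponsored search with many keywords and many slots per keyword~\cite{gmp}.

For one good and {\em public} budgets, Dobzinski, Lavi and Nisan~\cite{dln} turned the clinching auction of Ausubel~\cite{ausubel} into a truthful Pareto-optimal auction. This was extended to matching markets by Fiat {\em et al}~\cite{fiat}, to sponsored search by Colini-Baldeschi {\em et al}~\cite{colini}, and to all polymatroids by Goel, Mirrokni and Paes Leme~\cite{gmp}. The last paper also shows that the deterministic result does not extend to general polytopes.

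Much less is known for {\em private} budgets. Deterministic auctions are ruled out in~\cite{dln}. Bhattacharya {\em et al}~\cite{bcmx} proved that the clinching auction for one divisible good is Budget Monotone, so that a bidder never gains by under-reporting her budget. They then deterred over-reporting by randomizing the payments. Their auction satisfies Voluntary Participation (VP) and Incentive Compatibility (IC) in expectation, and No Positive Transfers (NPT) and Pareto-optimality (PO) ex-post. D\"utting, Henzinger and Starnberger~\cite{dhs} carried this over to items of different qualities, when a bidder may take any number of them, by a reduction to one good. They list the existence of randomized auctions with private budgets as unknown for polymatroids, for multi-keyword sponsored search, and for matching markets with public interest sets~\cite[Tables 1 and 2]{dhs}. To our knowledge these cases have remained open, and later work on polymatroids~\cite{gmp14,sato} assumes public budgets.

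\paragraph{Our Results.} We settle these cases. For every polymatroid there is an auction with private valuations and private budgets that satisfies (VP) and (IC) in expectation, and (NPT) and (PO) ex-post (Theorem~\ref{thm:mech}). Its allocation can be taken to be a vertex of the polymatroid, so indivisible goods are covered as well (Corollary~\ref{cor:indiv}).

\paragraph{Budget Monotonicity and Randomization.} The obvious route would be to extend the theorem of~\cite{bcmx} to the polyhedral clinching auction of~\cite{gmp}. That extension is false, already for one good and a single size constraint (Theorem~\ref{thm:eg}). Our main theorem is that monotonicity holds on every polymatroid once the {\em input} is randomized: we replace each reported budget by an independent exponential random variable with that mean (Theorem~\ref{thm:main}).

The proof in~\cite{bcmx} follows two runs of the auction as the price rises. We run the auction backwards. In suitable coordinates the backward process preserves both volume and the coordinatewise order. This implies that a bidder's unspent budget has a hazard rate at least that of her initial budget. The resulting bound on its variance gives Budget Monotonicity. The resulting bound on its mean lets us keep Pareto-optimality while never charging more than the reported budget.

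\paragraph{Limits of the Guarantees.} Our auction uses more randomness than that of~\cite{bcmx}, which for a divisible good randomizes only payments, and whose expected outcome is also Pareto-optimal. This is unavoidable. We show that on any polymatroid, the clinching outcome is the only Pareto-optimal expected outcome that a truthful auction can have at distinct valuations (Theorem~\ref{thm:unique}). Dobzinski {\em et al}~\cite{dln} proved a theorem of this kind for two bidders and one good. Uniqueness turns our counterexample into an impossibility result for all auctions. We also show that (VP) cannot be made ex-post (Theorem~\ref{thm:vp}).

\paragraph{Welfare Properties.} Ex-post Pareto-optimality gives no quantitative guarantee by itself. We show that the expected allocation of our auction attains at least a $\frac12(1-1/e)$ fraction of the optimal liquid welfare (Theorem~\ref{thm:lw}).

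\paragraph{Organization of the Paper.} Section~\ref{sec:prelim} states the main theorem and derives the auction from it. Section~\ref{sec:clinch} defines the clinching auction and proves its basic properties. Section~\ref{sec:proof} proves the main theorem. The negative results are proved in Section~\ref{sec:limits}, and the welfare bound in Section~\ref{sec:lw}.

\section{Preliminaries}
\label{sec:prelim}
Let $N=\{1,\dots,n\}$ be the set of bidders, and write $y(S)=\sum_{i\in S}y_i$. The feasible allocations are
$$Q=\{y\in\R^N_{\ge0} : y(S)\le f(S)\text{ for all }S\subseteq N\},$$
where $f$ is monotone and submodular, $f(\emptyset)=0$ and $f(N)>0$. One unit of one good corresponds to $f(S)=1$ for all $S\neq\emptyset$. We use the following standard facts~\cite[Chapter 44]{schrijver}.
\begin{itemize}
\item For $a\ge 0$, the set $\{y\in Q: y\le a\}$ is the polymatroid of $f_a(S)=\min_{J\subseteq S}\{f(J)+a(S\setminus J)\}$.
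\item Every point of $Q$ lies below a {\em base}, that is, a point $y\in Q$ with $y(N)=f(N)$.
\item The vertices of the set of bases are the {\em greedy} points, which order the bidders and give each her marginal contribution to $f$. A linear function with distinct positive weights has a unique maximizer on $Q$, namely the greedy point for decreasing order of weight.
\end{itemize}

We follow the notation of~\cite{bcmx}. Bidder $i$ has true valuation $\eta_i$ and true budget $\beta_i$, and reports $(v_i,B_i)$. All of these are positive reals. An auction maps the reports to a random allocation $X\in Q$ and random payments $P$. The utility of bidder $i$ is $\eta_iX_i-P_i$ if $P_i\le\beta_i$, and $-\infty$ otherwise. The following properties are required for all reports of the bidders, and expectations are over the randomness of the auction only.

\begin{description}
\item[Voluntary Participation (VP):] A truthful bidder has non-negative expected utility.
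\item[Incentive Compatibility (IC):] The report $(\eta_i,\beta_i)$ maximizes the expected utility of bidder $i$.
\item[No Positive Transfers (NPT):] In every realization, $P\ge0$.
\item[Pareto-optimality (PO):] Every realization $(X,P)$ is Pareto-optimal. This means that $P\le B$, and that no $X'\in Q$ and $P'\le B$ satisfy $v_iX'_i-P'_i\ge v_iX_i-P_i$ for all $i$ and $P'(N)\ge P(N)$, with at least one inequality strict. The entries of $P'$ may be negative.
\end{description}

We certify Pareto-optimality as follows.

\begin{lemma}
\label{lem:cert}
Let $0<\tau_i\le v_i$ for all $i$. Suppose that $X$ maximizes $\tau\cdot y$ over $y\in Q$, that $P\le B$, and that $P_i=B_i$ whenever $\tau_i<v_i$. Then $(X,P)$ is Pareto-optimal.
\end{lemma}
\begin{proof}
Over all $X'\in Q$ and $P'\le B$, the quantity
$$\sum_i\frac{\tau_i}{v_i}(v_iX'_i-P'_i)+P'(N)=\tau\cdot X'+\sum_i\Big(1-\frac{\tau_i}{v_i}\Big)P'_i$$
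is maximized at $(X,P)$. A Pareto improvement would increase it strictly.
\end{proof}

Section~\ref{sec:clinch} defines a continuous-price form of the deterministic clinching auction. We write $x(v,c)$ and $\pi(v,c)$ for its allocation and payments on valuations $v$ and budgets $c$, and $u_i=v_ix_i-\pi_i$. Let $\gamma_i=f(N)-f(N\setminus i)$. The next theorem is due to Goel {\em et al}~\cite{gmp,gmp14} for a discrete price clock. We prove it for our form in Section~\ref{sec:clinch}.

\begin{theorem}
\label{thm:clinch}
The clinching auction has the following properties.
\begin{enumerate}
\item[(a)] We have $x\in Q$ and $\pi\le c$. There are prices $\tau_i\in(0,v_i]$ such that $x$ maximizes $\tau\cdot y$ over $y \in Q$, and $\pi_i=c_i$ whenever $\tau_i<v_i$.
\item[(b)] As a function of the valuation $z$ of bidder $i$, the allocation $x_i(z)$ is non-decreasing and equals $\gamma_i$ for all small $z$. Moreover $\pi_i(z)=\int_0^z\big(x_i(z)-x_i(t)\big)\,dt$.
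\end{enumerate}
\end{theorem}

By (b), we have $0\le\pi_i\le v_ix_i$, and for fixed $c$ the quantity $\eta_ix_i(z)-\pi_i(z)$ is maximized at $z=\eta_i$. Also $u_i(z)=\int_0^zx_i(t)\,dt$, so $u_i(z)/z$ has derivative $\pi_i(z)/z^2$ almost everywhere. Hence
\begin{equation}
\label{eq:util}
u_i(z)=z\gamma_i+z\int_0^z\frac{\pi_i(t)}{t^2}\,dt .
\end{equation}

\subsection{Budget Monotonicity and its Consequences}
Bhattacharya {\em et al}~\cite{bcmx} proved that for one divisible good, $u_i(v,c)$ is non-decreasing in $c_i$. A single size constraint destroys this property, and no other auction can restore it.

\begin{theorem}
\label{thm:eg}
Suppose two units of a divisible good are sold to three bidders, and bidder $3$ can receive at most one unit. Then $u_1(v,c)$ can strictly decrease when $c_1$ increases. Moreover, no auction satisfying (VP), (IC) and (NPT) has a Pareto-optimal expected outcome $(\E X,\E P)$ for all reports. This holds even if bidders are unable to over-report their budgets.
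\end{theorem}

We therefore randomize the budgets. Given reports $B$, let $C_1,\dots,C_n$ be independent exponential random variables with $\E C_i=B_i$. We call them the {\em virtual budgets}. Let $\bar x_i(v,B)$, $\bar\pi_i(v,B)$ and $\bar u_i(v,B)$ be the expectations of $x_i(v,C)$, $\pi_i(v,C)$ and $u_i(v,C)$. Our main theorem is the following.

\begin{theorem}[{\bf Budget Monotonicity Theorem}]
\label{thm:main}
For every polymatroid, every bidder $i$, and all $v$ and $B_{-i}$, the functions $\bar\pi_i$, $\bar x_i$ and $\bar u_i$ are non-decreasing in $B_i$.
\end{theorem}

We cannot simply charge $\pi_i(v,C)$. It may exceed $B_i$, and a bidder who exhausts a small virtual budget would keep money that she wishes to spend, violating (PO). Both problems are resolved by the next lemma, which is also the main step toward Theorem~\ref{thm:main}. Let $L_i=C_i-\pi_i(v,C)\ge0$ be the {\em leftover} of bidder $i$.

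\begin{lemma}[Leftover Lemma]
\label{lem:left}
For all $\lambda,\sigma\ge0$, we have $\Pr[L_i>\lambda+\sigma]\le e^{-\sigma/B_i}\Pr[L_i>\lambda]$.
\end{lemma}

The event $L_i>0$ has positive probability, since $\pi_i\le v_if(N)$. Taking $\lambda=0$ and integrating over $\sigma$ gives
$$r_i:=\E[L_i\mid L_i>0]\le B_i .$$

\paragraph{The Exponential Clinching Auction:} Draw the virtual budgets $C$ and allocate $X=x(v,C)$. If $L_i=0$, charge bidder $i$ her reported budget $B_i$. If $L_i>0$, charge her nothing with probability $r_i/B_i$, and charge her $B_i$ otherwise.

\medskip
The idea of deterring over-reporting by payments in $\{0,B_i\}$ is from~\cite{bcmx}.

\begin{theorem}
\label{thm:mech}
For every polymatroid, with private valuations and private budgets, the exponential clinching auction satisfies (VP) and (IC) in expectation, and (NPT) and (PO) ex-post.
\end{theorem}
\begin{proof}
Since $P_i\in\{0,B_i\}$, we have (NPT). If $\tau_i<v_i$, then $L_i=0$ by Theorem~\ref{thm:clinch}(a), so $P_i=B_i$. Lemma~\ref{lem:cert} now gives (PO). The expected payment is
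$$\E P_i=B_i-r_i\Pr[L_i>0]=\E C_i-\E L_i=\bar\pi_i .$$
Fix the reports of the other bidders and suppress them from the notation. A truthful bidder obtains $\bar u_i(\eta_i,\beta_i)$, which is at least $\eta_i\gamma_i\ge0$ by (\ref{eq:util}). This is (VP).

For (IC), consider a report $(v_i,B_i)$. If $B_i\le\beta_i$, its expected utility is
$$\eta_i\bar x_i(v_i,B_i)-\bar\pi_i(v_i,B_i)\le\bar u_i(\eta_i,B_i)\le\bar u_i(\eta_i,\beta_i).$$
The first inequality is Theorem~\ref{thm:clinch}(b) averaged over $C$, and the second is Theorem~\ref{thm:main}. If $B_i>\beta_i$ and $\bar\pi_i>0$, the bidder pays $B_i$ with positive probability, and her expected utility is $-\infty$. If $\bar\pi_i=0$, then $\pi_i=0$ almost surely. By Theorem~\ref{thm:clinch}(b) this forces $x_i=\gamma_i$, so her expected utility is $\eta_i\gamma_i\le\bar u_i(\eta_i,\beta_i)$.
\end{proof}

\begin{corollary}
\label{cor:indiv}
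The guarantees of Theorem~\ref{thm:mech} can be achieved with an allocation that is always a greedy point of $Q$. In particular, the allocation can be made integral when $f$ is integer valued.
\end{corollary}
\begin{proof}
Given $C$, the point $x$ lies on the face of $Q$ where $\tau\cdot y$ is maximal. As $\tau>0$, this face consists of bases, so its vertices are greedy points. Replace $x$ by a random vertex of this face with mean $x$. Expected utilities are unchanged, and Lemma~\ref{lem:cert} still applies.
\end{proof}

In sponsored search and in matching markets, a greedy point is realized by handing out whole slots or items in a common priority order. So the corollary covers the indivisible versions of both problems.

\section{The Polyhedral Clinching Auction: Continuous Prices}
\label{sec:clinch}
The auction raises a price $p$ and maintains a set $A$ of {\em active} bidders. An active bidder has clinched a quantity $s_i$ and has a residual budget $b_i$. We take as the state her {\em wealth} $w_i=b_i+ps_i$, and recover $s_i$ and $b_i$ from the vector $w$. (The ratio $w_i/p$ is the wishful allocation of~\cite{gmp13}.)

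For $K\subseteq A$ and $w\in\R^A$, let
$$g_A(K)=f(A)-f(A\setminus K),\qquad H(K)=w(K)-p\,g_A(K).$$
Here $g_A(K)$ is the supply that the other active bidders cannot absorb. The function $H$ is submodular, and $H(\emptyset)=0$. For $p>0$ and $i\in A$, define
\begin{equation}
\label{eq:s}
s_i(p,w)=\max_{i\in K\subseteq A}\Big\{g_A(K)-\frac{w(K\setminus i)}{p}\Big\},\qquad b_i=w_i-ps_i=\min_{i\in K\subseteq A}H(K).
\end{equation}
Thus $s_i$ is non-negative, is non-increasing in $w$, and {\em does not depend on $w_i$}. For one unit of one good, $s_i=\max\{0,1-\sum_{j\ne i}w_j/p\}$, which is the clinching rule of~\cite{dln,bcmx}. The state will always lie in
$$D_A(p)=\{w\in\R^A: H(K)>0\text{ for all nonempty }K\subseteq A\}.$$
For $p>0$, this is the set where every $b_i$ is positive. The set $D_N(0)$ is the positive orthant.

\subsection{Auction}
\begin{center}
\framebox{\begin{minipage}{5.7in}
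{\bf {\sc Clinching} Auction} on valuations $v$ and budgets $c$.

\smallskip
Start with $A=N$, $p=0$ and $w=c$. While $A\ne\emptyset$, let $\ell$ be the active bidder with the lowest valuation, breaking ties by index, and perform the following {\em round}.
\begin{enumerate}
\item[(I)] Raise $p$ to $v_\ell$, with $dw_i/dp=s_i(p,w)$ for all $i\in A$.
\item[(II)] Let $K$ be the largest minimizer of $H$ among the subsets of $A$ that contain $\ell$. Bidder $\ell$ receives $x_\ell=s_\ell$ and pays $\pi_\ell=c_\ell-b_\ell$. Every other $j\in K$ receives $x_j=w_j/p$ and pays $\pi_j=c_j$. Delete $K$ from $A$, leaving the other wealths unchanged.
\end{enumerate}
\end{minipage}}
\end{center}

The set $K$ is well defined, because by submodularity the minimizers are closed under union. We call $\ell$ the {\em exiting} bidder of the round. On any compact interval of positive prices, $s$ is continuous and uniformly Lipschitz in $w\in\R^A$. So through any state at a positive price, the equation in Step (I) has a unique solution, defined for all $p>0$.

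To start from price zero, note that when $A=N$ and $pf(N)\le\min_jw_j$, the maximum in (\ref{eq:s}) is attained at $K=\{i\}$, so $s_i=\gamma_i$. The first round uses the solution with
\begin{equation}
\label{eq:start}
w(p)=c+p\gamma\qquad\text{for }0\le p\le\min_jc_j/f(N).
\end{equation}
The outcome is obtained from continuous maps and finitely many comparisons, so it is a Borel function of $(v,c)$.

\subsection{Properties}
\begin{lemma}
\label{lem:flow}
Consider Step (I) between prices $q\le p$, where $p>0$ and either $q>0$ or $A=N$. It maps $D_A(q)$ bijectively onto $D_A(p)$. During the step, every $s_i$ is non-decreasing and every $w_i/p$ is non-increasing.
\end{lemma}
\begin{proof}
Along a solution, $(w_i/p)'=-b_i/p^2$. So for nonempty $K$, the function $h=H(K)/p$ satisfies $h'=-b(K)/p^2$. While the state is in $D_A$, we have $0<b(K)\le nH(K)$, and hence $-nh/p\le h'\le0$. Thus $h$ does not decrease when the price is lowered, and $p^nh$ does not decrease when the price is raised. No $H(K)$ can therefore reach zero at a positive price, in either direction. This gives the bijection for $q>0$.

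Inside $D_A$, the vector $w/p$ is non-increasing, so $s_i$ is non-decreasing by (\ref{eq:s}). The function $b_i$ is locally Lipschitz with $b_i'=-ps_i'$ almost everywhere, so it is non-increasing.

For $q=0$, follow a solution backwards from a point of $D_N(p)$. At all prices $t\le p$ we have $w_j(t)\ge b_j(t)\ge b_j(p)>0$. For small $t$ it follows that $s=\gamma$, and so $w(t)=c+t\gamma$ for a constant vector $c=b(t)>0$. Hence the point is reached from exactly one $c\in D_N(0)$.
\end{proof}

The next lemma says that the outcome of Step (II) places no restriction on the wealths of the remaining bidders, other than that they form a valid state.

\begin{lemma}
\label{lem:split}
Fix $A$, $p$ and $\ell\in K\subseteq A$. Let $E_K\subseteq\R^K$ be the set of wealth vectors for which $H(J)>0$ whenever $\emptyset\ne J\subseteq K$, and $H(J)\ge H(K)$ whenever $\ell\in J\subseteq K$. Then the set of states in $D_A(p)$ at which Step (II) deletes $K$ is exactly
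$$E_K\times D_{A\setminus K}(p).$$
Furthermore, the deletion does not decrease $s_i$ for any $i\in A\setminus K$.
\end{lemma}
\begin{proof}
Let $\tilde H$ be the function $H$ for the active set $A\setminus K$. By the definition of $g$, we have $\tilde H(J)=H(J\cup K)-H(K)$ for $J\subseteq A\setminus K$. Submodularity then gives
\begin{equation}
\label{eq:split}
H(J)\ge H(J\cap K)+\tilde H(J\setminus K)\qquad\text{for all }J\subseteq A .
\end{equation}
Suppose $w\in D_A(p)$ and $K$ is deleted. The conditions defining $E_K$ clearly hold. Since $K$ is the largest minimizer, $\tilde H$ is positive on nonempty sets. So $w$ lies in the product.

Conversely, suppose $w$ lies in the product. Each term on the right of (\ref{eq:split}) is non-negative, and is positive if its argument is nonempty. So $w\in D_A(p)$. If $\ell\in J$, the first term is at least $H(K)$. Hence $H(J)\ge H(K)$, strictly unless $J\subseteq K$, and $K$ is deleted.

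Finally, let $i\in A\setminus K$. By (\ref{eq:split}), $H(J)\ge\tilde H(J\setminus K)$ for every $J\ni i$. So the deletion does not increase $b_i=w_i-ps_i$.
\end{proof}

By these two lemmas the state stays in $D_A(p)$. In particular, $\pi_i<c_i$ if and only if $i$ is the exiting bidder of some round.

\begin{proof}[Proof of Theorem~\ref{thm:clinch}]
(a) Consider a round that deletes $K$ from $A$, so that $b_\ell=H(K)$. For $J\subseteq K$, the quantity $p\,x(J)$ equals $w(J)$ if $\ell\notin J$, and $w(J)-H(K)$ if $\ell\in J$. In both cases $x(J)\ge g_A(J)\ge0$, and $x(K)=g_A(K)$. For any $S\subseteq N$, submodularity now gives
$$x(S\cap K)\le g_A(K)-g_A(K\setminus S)\le f(S\cap A)-f(S\cap(A\setminus K)).$$
Summing over the rounds gives $x(S)\le f(S)$, so $x\in Q$. Summing $x(K)=f(A)-f(A\setminus K)$ from any round onwards gives $x(A)=f(A)$ for every active set $A$ of the run.

Let $\tau_i\in(0,v_i]$ be the price at which $i$ is deleted. For $y\in Q$ we have $\tau\cdot y=\int_0^\infty y(\{i:\tau_i>p\})\,dp$. Each set in the integrand is an active set, so $x$ maximizes the integrand for every $p$. If $\tau_i<v_i$, then $i$ is not an exiting bidder, and she pays $c_i$.

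(b) Consider a reference run in which $i$ reports a valuation larger than $z$ and than all other valuations. Define her {\em holding} to be $s_i$ while she is active, and her final allocation afterwards. The holding starts at $\gamma_i$, and is constant for small prices by (\ref{eq:start}). It never decreases, by Lemmas~\ref{lem:flow} and~\ref{lem:split} and because $w_i/p\ge s_i$.

The run with report $t\le z$ agrees with the reference run until $i$ exits at price $t$ or is deleted in the round of another bidder. So $x_i(t)$ is her holding in the reference run at a moment when the price is $t$, or her final holding if she has been deleted by then. Hence $x_i$ is non-decreasing, and $w_i(p)=c_i+\int_0^px_i(t)\,dt$ while she is active.

In both cases of Step (II), her payment is $\pi_i(z)=\tau_ix_i(z)-(w_i(\tau_i)-c_i)=\int_0^{\tau_i}(x_i(z)-x_i(t))\,dt$. The integral may be extended to $z$, because $x_i(t)=x_i(z)$ for $\tau_i<t\le z$.
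\end{proof}

\section{The Budget Monotonicity Theorem}
\label{sec:proof}
In this section we prove Lemma~\ref{lem:left} and Theorem~\ref{thm:main}. The plan is to give a bidder extra wealth at the moment she exits, and then run the auction backwards to price zero. We show that this operation preserves volume, and that it lowers nobody's initial budget.

\subsection{Running the Auction Backwards}
\begin{define}
A bijection $\Phi$ between Borel subsets of $\R^A$ is {\em regular} if $\Phi$ and $\Phi^{-1}$ preserve Lebesgue measure, and
$$\Phi^{-1}(w)-\Phi^{-1}(\hat w)\ge w-\hat w\qquad\text{for all }w\ge\hat w\text{ in the range of }\Phi .$$
\end{define}

Regularity is preserved by composition, by restriction to a Borel subset, and by adding coordinates on which the map is the identity.

\begin{lemma}
\label{lem:regular}
The bijection $\Phi:D_A(q)\to D_A(p)$ of Lemma~\ref{lem:flow} is regular.
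\end{lemma}
\begin{proof}
First let $q>0$, and view $\Phi$ as a homeomorphism of $\R^A$. To handle the kinks of $s$, replace the maximum in (\ref{eq:s}) by $\epsilon\ln\sum_K\exp(\cdot/\epsilon)$. The new vector field is smooth, is uniformly Lipschitz in $w$, and is within $n\epsilon$ of $s$ in each coordinate. Its $i$th coordinate still does not depend on $w_i$, so its divergence is zero. By Liouville's theorem, its flow map $\Phi_\epsilon$ preserves volume. By Gronwall's inequality, $\Phi_\epsilon\to\Phi$ uniformly as $\epsilon\to0$. So $\int\varphi\circ\Phi=\lim\int\varphi\circ\Phi_\epsilon=\int\varphi$ for every continuous $\varphi$ with compact support, and $\Phi$ preserves volume.

The order property is a case of Kamke's comparison principle~\cite{smith}, and has a short direct proof. The solution that reaches $w$ at price $p$ is the limit on $[q,p]$ of the Picard iterates
$$w^{0}(t)=w,\qquad w^{k+1}(t)=w-\int_t^ps\big(t',w^{k}(t')\big)\,dt'.$$
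Let $w\ge\hat w$. If $w^k\ge\hat w^k$ on $[q,p]$, then $w^{k+1}-\hat w^{k+1}\ge w-\hat w\ge0$, because $s$ is non-increasing in the wealths. By induction this holds for all $k$. Now let $k\to\infty$ at $t=q$.

Finally let $q=0$ and $0<\epsilon\le p$. By (\ref{eq:start}), on the set $\{c:\min_jc_j\ge\epsilon f(N)\}$ the map $\Phi$ is a translation followed by the flow from $\epsilon$ to $p$, so it is regular there. These sets increase to $D_N(0)$ as $\epsilon\to0$.
\end{proof}

Fix $v$ and a bidder $i$. Let $L(c)=c_i-\pi_i(v,c)$, and let $\mathbf 1_i$ be the $i$th unit vector.

\begin{lemma}[Structure Lemma]
\label{lem:structure}
For every $\sigma\ge0$ there is a volume-preserving bijection $T_\sigma$ from $\{c:L(c)>0\}$ onto $\{c:L(c)>\sigma\}$ such that
$$L(T_\sigma c)=L(c)+\sigma\qquad\text{and}\qquad T_\sigma c\ge c+\sigma\mathbf 1_i .$$
\end{lemma}
\begin{proof}
If $L(c)>0$, then $i$ is the exiting bidder of some round $m+1$, with $m\ge0$. Call the sequence $K_1,\dots,K_m$ of sets deleted in the earlier rounds the {\em history} of $c$. There are finitely many histories, so it suffices to construct $T_\sigma$ on the set $\Omega$ of budget vectors with one given history. Since $v$ is fixed, the history determines the active sets $A_k=N\setminus(K_1\cup\dots\cup K_k)$, the exiting bidders, and the prices $p_1\le\dots\le p_{m+1}=v_i$ at which the rounds end.

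Freeze the wealth of each bidder when she is deleted, so that the state remains a vector in $\R^N$. For $0\le k\le m$, consider the budget vectors whose first $k$ deleted sets are $K_1,\dots,K_k$. Send each of them to its state at the end of Step (I) of round $k+1$. We claim that this is a regular map onto
$$E_{K_1}\times\dots\times E_{K_k}\times D_{A_k}(p_{k+1}),$$
where $E_{K_j}$ is the set from Lemma~\ref{lem:split} for round $j$.

For $k=0$, this is Lemma~\ref{lem:regular}. To pass from $k$ to $k+1$, first restrict to the budget vectors whose next deleted set is $K_{k+1}$. By Lemma~\ref{lem:split}, this replaces the last factor by $E_{K_{k+1}}\times D_{A_{k+1}}(p_{k+1})$. The next Step (I) maps the new last factor regularly onto $D_{A_{k+1}}(p_{k+2})$, and neither uses nor changes the other coordinates. This proves the claim.

Let $\Gamma$ be the map for $k=m$, whose domain is $\Omega$. At the state $\Gamma(c)$ we have
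$$L(c)=b_i=\min_{i\in K\subseteq A_m}H(K).$$
Adding $\sigma$ to $w_i$ adds $\sigma$ to $H(K)$ if $i\in K$, and leaves $H(K)$ unchanged otherwise. So it increases $b_i$ by $\sigma$, and maps $D_{A_m}(v_i)$ bijectively onto the part of $D_{A_m}(v_i)$ where $b_i>\sigma$. Define
$$T_\sigma c=\Gamma^{-1}\big(\Gamma(c)+\sigma\mathbf 1_i\big).$$
This is a bijection from $\Omega$ onto $\Omega\cap\{L>\sigma\}$ that increases $L$ by $\sigma$. Since $\Gamma$ is regular, $T_\sigma$ preserves volume and $T_\sigma c-c\ge\sigma\mathbf 1_i$.
\end{proof}

\subsection{Exponential Budgets}
The virtual budgets have density $\rho(c)=\prod_jB_j^{-1}e^{-c_j/B_j}$ on the positive orthant.

\begin{proof}[Proof of Lemma~\ref{lem:left}]
The inequality $T_\sigma c\ge c+\sigma\mathbf 1_i$ gives $\rho(T_\sigma c)\le e^{-\sigma/B_i}\rho(c)$. The map $T_\sigma$ preserves volume and sends $\{L>\lambda\}$ onto $\{L>\lambda+\sigma\}$. Therefore
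\[
\Pr[L_i>\lambda+\sigma]=\int_{\{L>\lambda\}}\rho(T_\sigma c)\,dc\le e^{-\sigma/B_i}\Pr[L_i>\lambda].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L'_i$ be an independent copy of $L_i$. Conditioning on $L'_i$ and applying Lemma~\ref{lem:left}, we get $\Pr[L_i>L'_i+\sigma]\le e^{-\sigma/B_i}\Pr[L_i>L'_i]\le\frac12e^{-\sigma/B_i}$. Hence
$$\Var L_i=\tfrac12\E(L_i-L'_i)^2=\int_0^\infty2\sigma\Pr[L_i>L'_i+\sigma]\,d\sigma\le B_i^2=\Var C_i .$$
By the Cauchy--Schwarz inequality, $\Cov(L_i,C_i)\le B_i^2$.

The function $\pi_i(v,\cdot)$ is bounded and does not depend on $B$. So we may differentiate $\bar\pi_i=\int\pi_i\rho$ under the integral sign. Since $\partial\rho/\partial B_i=\rho\cdot(c_i-B_i)/B_i^2$ and $\pi_i(v,C)=C_i-L_i$,
$$\frac{\partial\bar\pi_i}{\partial B_i}=\frac{\Cov(C_i-L_i,\,C_i)}{B_i^2}=1-\frac{\Cov(L_i,C_i)}{B_i^2}\ge0 .$$
This holds for every valuation of bidder $i$. Taking expectations in (\ref{eq:util}) gives
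$$\bar u_i(v_i)=v_i\gamma_i+v_i\int_0^{v_i}\frac{\bar\pi_i(t)}{t^2}\,dt,$$
so $\bar u_i$ is non-decreasing in $B_i$. The same follows for $\bar x_i=(\bar u_i+\bar\pi_i)/v_i$.
\end{proof}

\paragraph{Sampling the Payments.} The auctioneer need not compute $r_i$. When $L_i>0$, he can draw an exponential $\sigma$ with mean $B_i$, find $T_\sigma C$ by one backward run, and waive the payment with probability $e^{\sigma/B_i}\rho(T_\sigma C)/\rho(C)\le1$. The overall probability of a waiver is then $B_i^{-1}\int_0^\infty\Pr[L_i>\sigma]\,d\sigma=\E L_i/B_i$, so the proof of Theorem~\ref{thm:mech} is unchanged. Evaluating (\ref{eq:s}) is a submodular minimization. We treat the differential equation as solved exactly, and make no claim about bit complexity.

\section{Uniqueness and Impossibility Results}
\label{sec:limits}
Fix the budgets. Consider an auction that satisfies (VP) and (NPT), and in which no bidder gains by misreporting her valuation alone. Let $U_i=v_i\E X_i-\E P_i$. Then $0\le U_i\le v_if(N)$, so $U_i\to0$ as $v_i\to0$. By Myerson's lemma~\cite{myerson}, $\E X_i$ is non-decreasing in $v_i$, and
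\begin{equation}
\label{eq:myerson}
U_i(v)=\int_0^{v_i}\E X_i(t,v_{-i})\,dt .
\end{equation}

\subsection{Uniqueness of the Clinching Outcome}
\begin{theorem}
\label{thm:unique}
Fix a polymatroid and budgets $B$. Suppose an auction as above has a Pareto-optimal expected outcome for every $v$. Then $(\E X,\E P)=(x(v,B),\pi(v,B))$ whenever the valuations are distinct.
\end{theorem}
\begin{proof}
We first show that the utilities determine the allocation. Let $a_j=\min\{f(N),(B_j+U_j)/v_j\}$. Since $\E P\le B$, the point $\E X$ lies in $\{y\in Q:y\le a\}$. It maximizes $v\cdot y$ on this set. Indeed, a better point $y$, with payments $v_jy_j-U_j\le B_j$, would keep all utilities and raise the revenue. So for distinct valuations, $\E X$ is the greedy point
$$\E X_i=f_a(\{j:v_j\ge v_i\})-f_a(\{j:v_j>v_i\}).$$
By Theorem~\ref{thm:clinch} and Lemma~\ref{lem:cert}, the clinching auction also satisfies the hypotheses. So the same formula holds for $x_i$, with the vector $\hat a$ defined from $u$ in place of $U$.

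Let $\epsilon=\min_jB_j/f(N)$. If $v_j\le\epsilon$, then $a_j=\hat a_j=f(N)$. In all cases, therefore, $|a_j-\hat a_j|\le|U_j-u_j|/\epsilon$. Write $\delta_i=|\E X_i-x_i|$. Using $|f_a(S)-f_{\hat a}(S)|\le\sum_j|a_j-\hat a_j|$ and (\ref{eq:myerson}), we obtain
$$\delta_i(v)\le\frac2\epsilon\sum_j\int_0^{v_j}\delta_j(t,v_{-j})\,dt .$$
Let $\mu=4n/\epsilon$. Let $\Theta\le f(N)$ be the supremum of $e^{-\mu v(N)}\delta_i(v)$ over all $i$ and all $v$ with distinct entries. For such $v$, the vector $(t,v_{-j})$ has distinct entries for all but finitely many $t$. The last display then gives $\Theta\le\frac{2n}{\epsilon\mu}\Theta=\Theta/2$, so $\Theta=0$. Thus the allocations agree, and by (\ref{eq:myerson}) so do the payments.
\end{proof}

\subsection{A Size Constraint: Proof of Theorem~\ref{thm:eg}}
The idea is that a larger budget for bidder $1$ makes bidder $2$ spend faster. Bidder $2$ then competes less with bidder $3$, who keeps enough money to shut out bidder $1$. The constants below are chosen for ease of checking.

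Here $f(\{3\})=1$, and $f(S)=2$ for all other nonempty $S$. So $g_N(\{1,2\})=1$, $g_N(N)=2$, and $g_N$ vanishes on all other sets. Let
$$v=(e^{100},2e^{100},3e^{100}),\qquad c_2=202,\qquad c_3=10402 .$$
Bidder $1$ exits first, and $u_1=\int_0^{v_1}s_1\,dp$. Put $y=w_2-p$, $z=w_3-p$ and $t=\ln p$. In the first round, (\ref{eq:s}) gives
$$ps_1=\max\{0,-y,-y-z\},\qquad\frac{dy}{dt}=-\min\{p,\,w_1,\,w_1+z\},\qquad\frac{dz}{dt}=-\min\{p,\,w_1+y\}.$$

\paragraph{Case 1. $c_1=2$:} As long as $y$ and $z$ are non-negative, we have $s_1=0$ and $w_1=2$. Then $y=202-p$ for $p\le2$, and $y=200-2\ln(p/2)$ afterwards. So $0<y\le202-2t$ for $0\le t\le100$. Also $z$ loses at most $1$ before $p=1$, and so for $t\le100$,
$$z\ge10401-\int_0^{100}(204-2t)\,dt=1 .$$
Neither $y$ nor $z$ reaches zero by price $v_1$. Hence $u_1=0$.

\paragraph{Case 2. $c_1=1$:} Suppose that $u_1=0$. Then $w_1=1$, $y\ge0$ and $y+z\ge0$ for all $t\le100$. Hence $z$ is decreasing, and $y\ge201-t$ for $t\ge0$. For $t\ge6$ we have $p>400$, and so $dz/dt\le-(202-t)$. Now $z\ge10402-p>0$ at $t=6$, while $\int_6^{80}(202-t)\,dt=11766$. So $z$ vanishes at some $t_1\in(6,80)$.

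Up to $t_1$ the function $y$ decreases, so $y\le202$ and $1+y\le p$ at $t_1$. The inequality $1+y\le p$ persists, because $(1+y)/p=(w_1+w_2)/p-1$ is non-increasing by Lemma~\ref{lem:flow}. For $t\ge t_1$ we therefore have $dy/dt=-(1+z)$ and $dz/dt=-(1+y)$. Adding these gives
$$2+y+z\le204\,e^{t_1-t}.$$
At $t=t_1+5$ the right side is less than $2$, which contradicts $y+z\ge0$. Hence $u_1>0$.

\medskip
This proves the first statement. By Theorem~\ref{thm:unique}, an auction as in the second statement has the clinching outcome as its expected outcome in both cases. So bidder $1$, with true budget $2$, gains by reporting budget $1$. This contradicts (IC). \qed

\subsection{Ex-post Voluntary Participation}
\begin{theorem}
\label{thm:vp}
For one unit of a divisible good and two bidders with private budgets, no auction satisfies (IC) in expectation together with (VP), (NPT) and (PO) ex-post.
\end{theorem}
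\begin{proof}
Suppose there is one. In every realization $P_i\le v_iX_i$ and $X_1+X_2=1$. By (PO), if the bidder with the lower valuation receives anything, then the other bidder pays her whole budget.

Let $B_2=1$, $1<v_2<2$ and $v_1<v_2$. Whatever $B_1$ is,
\begin{equation}
\label{eq:vp}
X_1>0\quad\Longrightarrow\quad P_2=1\ \text{ and }\ X_1\le1-1/v_2 .
\end{equation}
In particular $P_1<1$ always. So the types $(v_1,1)$ and $(v_1,2)$ can safely imitate each other, and they have the same $U_1$. By (\ref{eq:myerson}), they have the same $\E X_1$ for almost all $v_1<v_2$.

If $B_1=2$, then bidder $1$ never pays her whole budget, so bidder $2$ receives nothing on any report below $v_1$. Then (\ref{eq:myerson}) gives $1\ge\E P_2\ge v_1\E X_2$, that is, $\E X_1\ge1-1/v_1$. As $\E X_1$ is monotone in $v_1$, this bound also holds for $B=(1,1)$ and all $1<v_1<v_2<2$. The same argument applies with the bidders exchanged.

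Now take $B=(1,1)$ and $v_1=3/2$, and let $v_2$ decrease to $3/2$. The exchanged bound and (\ref{eq:myerson}) give $U_2\ge\int_1^{3/2}(1-1/t)\,dt>0$. On the other hand, by (\ref{eq:vp}),
$$U_2\le v_2\E X_2-\Pr[X_1>0]\le\frac{v_2}{v_1}-\frac{1-1/v_1}{1-1/v_2},$$
which tends to zero. This is a contradiction.
\end{proof}

\section{Liquid Welfare}
\label{sec:lw}
The {\em liquid welfare}~\cite{dpl} of an allocation $y$ is $W_B(y)=\sum_i\min\{v_iy_i,B_i\}$. With public budgets, clinching achieves half of the optimum. This is due to Dobzinski and Paes Leme~\cite{dpl} for one good, and to Sato~\cite{sato} for polymatroids with a discrete clock. The first part of the proof below verifies it for continuous prices.

\begin{theorem}
\label{thm:lw}
The expected allocation of the exponential clinching auction satisfies
$$W_B(\bar x)\ge\tfrac12(1-1/e)\max_{y\in Q}W_B(y).$$
\end{theorem}
\begin{proof}
Fix $c$, and let $y\in Q$ satisfy $v_iy_i\le c_i$ for all $i$. We claim that $v\cdot y\le2W_c(x)$, where $x=x(v,c)$. Let $Y=\{i:y_i>x_i\}$. For $i\in Y$ we have $\pi_i\le v_ix_i<c_i$, so $\tau_i=v_i$. Also
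$$v\cdot y\le W_c(x)+\sum_{i\in Y}v_i(y_i-x_i).$$
Since $\pi(N)\le W_c(x)$, it suffices to bound the last sum by $\pi(N)$.

Consider a price $p$ during Step (I), with active set $A$. For $i\in A$ we have $y_i\le c_i/v_i\le w_i/p$. Let $a=w/p$ on $A$, and $a=0$ elsewhere. As $H\ge0$, we have $f_a(N)=f(A)$. So the restriction of $y$ to $A$ lies below a point $\hat y\in Q$ with $\hat y\le a$ and $\hat y(A)=f(A)$. Then $\hat y(K)\ge g_A(K)$ for all $K\subseteq A$, and (\ref{eq:s}) gives $\hat y_i\ge s_i$ on $A$. Since $x(A)=f(A)$ and $s_i\le x_i$,
$$\sum_{i\in A}(x_i-s_i)=\sum_{i\in A}(\hat y_i-s_i)\ge\sum_{i\in Y\cap A}(y_i-x_i).$$
Integrate over $p$. As $\pi_i=\int_0^{\tau_i}(x_i-s_i)\,dp$, the left side gives $\pi(N)$. The right side gives $\sum_{i\in Y}v_i(y_i-x_i)$. This proves the claim.

Let $y^*$ maximize $W_B$ on $Q$. We may assume $v_iy^*_i\le B_i$ for all $i$. Apply the claim to $c=C$ and $y_i=\min\{y^*_i,C_i/v_i\}$. We have
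$$\E[v_iy_i]=B_i\big(1-e^{-v_iy^*_i/B_i}\big)\ge(1-1/e)\,v_iy^*_i .$$
By Jensen's inequality, $W_B(\bar x)\ge\E\,W_C(x(v,C))\ge\frac12\E[v\cdot y]$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ausubel}
L.~Ausubel.
\newblock An efficient ascending-bid auction for multiple objects.
\newblock {\em American Economic Review}, 94(5):1452--1475, 2004.

\bibitem{bcmx}
S.~Bhattacharya, V.~Conitzer, K.~Munagala, and L.~Xia.
\newblock Incentive compatible budget elicitation in multi-unit auctions.
\newblock In {\em SODA}, 2010. arXiv:0904.3501.

\bibitem{colini}
R.~Colini-Baldeschi, M.~Henzinger, S.~Leonardi, and M.~Starnberger.
\newblock On multiple keyword sponsored search auctions with budgets.
\newblock In {\em ICALP}, 2012. arXiv:1112.6361.

\bibitem{dln}
S.~Dobzinski, R.~Lavi, and N.~Nisan.
\newblock Multi-unit auctions with budget limits.
\newblock {\em Games and Economic Behavior}, 74:486--503, 2012.

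\bibitem{dpl}
S.~Dobzinski and R.~Paes Leme.
\newblock Efficiency guarantees in auctions with budgets.
\newblock In {\em ICALP}, 2014. arXiv:1304.7048.

\bibitem{dhs}
P.~D\"utting, M.~Henzinger, and M.~Starnberger.
\newblock Auctions with heterogeneous items and budget limits.
\newblock arXiv:1209.6448, 2012.

\bibitem{fiat}
A.~Fiat, S.~Leonardi, J.~Saia, and P.~Sankowski.
\newblock Single valued combinatorial auctions with budgets.
\newblock In {\em EC}, 2011. arXiv:1001.1686.

\bibitem{gmp}
G.~Goel, V.~Mirrokni, and R.~Paes Leme.
\newblock Polyhedral clinching auctions and the AdWords polytope.
\newblock In {\em STOC}, 2012. arXiv:1201.0404.

\bibitem{gmp13}
G.~Goel, V.~Mirrokni, and R.~Paes Leme.
\newblock Clinching auctions with online supply.
\newblock In {\em SODA}, 2013. arXiv:1210.1456.

\bibitem{gmp14}
G.~Goel, V.~Mirrokni, and R.~Paes Leme.
\newblock Clinching auctions beyond hard budget constraints.
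\newblock In {\em EC}, 2014. arXiv:1404.5000.

\bibitem{myerson}
R.~B. Myerson.
\newblock Optimal auction design.
\newblock {\em Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem{sato}
R.~Sato.
\newblock Polyhedral clinching auctions with a single sample.
\newblock arXiv:2302.03458, 2023.

\bibitem{schrijver}
A.~Schrijver.
\newblock {\em Combinatorial Optimization: Polyhedra and Efficiency}.
\newblock Springer, 2003.

\bibitem{smith}
H.~L. Smith.
\newblock {\em Monotone Dynamical Systems}.
\newblock American Mathematical Society, 1995.

\end{thebibliography}
\end{document}
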